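# The Footprint of F-theory in an Uncalibrated Detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** F-theory GUTs predict a shift $\Delta_{PQ}$ of the scalar masses away from minimal gauge mediation. Existing proposals for measuring it at the LHC rely on simulated events. We show that in principle no simulation is needed. In the cascade $\tilde\chi_2^0\to\tilde\ell\ell\to\tilde\chi_1^0\ell\ell$, with $\ell=e,\mu,\tau$, the variation of the kinematic edge between subsamples of events fixes all three masses up to one unit of energy. The production, the smooth background, the efficiency, the tau energy response and the energy calibration may all be unknown functions, provided that the response has a sharp upper endpoint. This removes the two-fold ambiguity in $\Delta_{PQ}$ left by the ditau edge. Adding one squark mass determines the number of messengers at leading order, and excludes mSUGRA for any A-term. The result is a uniqueness theorem for exact distributions. We do not estimate the luminosity that it requires.

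## 1 Introduction

A string compactification can be tested at a collider only through the pattern that it leaves in a low energy Lagrangian. In F-theory GUTs this pattern is very specific. Supersymmetry breaking is gauge mediated at a high scale, and exchange of an anomalous $U(1)_{PQ}$ gauge boson lowers every squark and slepton mass squared by the same amount $\Delta_{PQ}^2$ [1].

Heckman, Kane, Shao and Vafa [2] studied this shift for a bino NLSP by comparing event counts with simulated footprints. For one messenger and a fixed gaugino mass scale, they found a resolution of about $\pm80$ GeV at $5\ \mathrm{fb}^{-1}$ and $\pm10$ GeV at $50\ \mathrm{fb}^{-1}$. With several messengers, their signatures did not cleanly separate two messengers from three, or either case from large A-term mSUGRA. The ditau edge, their other probe, left a two-fold ambiguity in the single messenger case. Later work treated a stau NLSP [3] and non-GUT messengers [4].

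With a bino NLSP, the PQ deformation is seen mainly through taus. The observed distributions then depend on a momentum dependent efficiency and on an energy loss that changes with the unknown tau polarization. Ditau analyses calibrate these effects by simulation [5].

Several methods already extract more than one number from this decay chain. The endpoints of a longer chain do so, but they need calibrated jet energies and can have duplicate solutions [6]. Pairs of chains near the edge can be combined with the missing momentum [7]. The closest work is that of Cheng and Gu [8], who build on [9] and fit all three masses to the ratio of the two visible energies. They point out that cuts can bias this fit. Energy peaks [10] and boost invariant weights [11] also reduce the dependence on production, but they need the shape of the spectrum to be preserved or restored. To our knowledge, no earlier method allows the detector response itself to be unknown.

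In this paper we show that the masses are determined even in that case. We divide the events into subsamples using anything other than the two leptons, such as an accompanying jet. Every subsample has its own neutralino momentum distribution, but all are seen by the same detector. We construct a determinant from the subsamples which vanishes at the true mass ratios, whatever the detector does, and at no other ratios. The idea of eliminating unknown coefficients by comparing several solutions of one equation is borrowed from Bal and Uhlmann [12].

The gain over [2] is in what must be assumed and in which models can be separated. We do not claim a smaller statistical error. The TeV scale spectra of [2] have since been overtaken by direct searches and by the Higgs mass [13], but our main result involves no mass scale.

The paper is organized as follows. Section 2 reviews the models and specifies the class of detectors. Section 3 states and proves the main result. Section 4 applies it to F-theory GUTs, and section 5 contains our conclusions. Two further steps of the proof are given in the Appendices.

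## 2 F-theory at a Kinematic Edge

In this section we describe the decay chain and the way in which it is observed.

### 2.1 Review of F-theory GUTs

The models of [2] have $N_5\le3$ messenger pairs of mass $M_{\rm mess}\sim10^{12}$ GeV and a gauge mediation scale $\Lambda$. At the messenger scale,

$$m^2_{\rm soft}=\hat m^2+e\,\Delta_{PQ}^2, \tag{1}$$

where $\hat m$ is the minimal gauge mediation value, $e=-1$ for matter and $e=+2$ for the Higgs fields. With a bino NLSP, the lightest stau lies between the two lightest neutralinos.

### 2.2 Decay Channels

Consider the chain $A\to B\ell\to C\ell\ell$, with $A=\tilde\chi_2^0$, $B$ a slepton and $C=\tilde\chi_1^0$. We use tree level amplitudes, narrow widths, massless leptons and collinear tau decays. Define

$$a=m_A^2-m_B^2,\qquad b=m_B^2-m_C^2,\qquad s_*=ab/m_B^2 . \tag{2}$$

The dilepton mass squared $s$ ends at $s_*$. This edge is unchanged by $m_B\to m_Am_C/m_B$, which is the ambiguity found in [2].

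We sum over lepton charges and assume that the detector treats CP conjugate leptons alike. The polarization of $A$ then drops out, by a familiar cancellation [14]. Indeed, $A$ is Majorana, so its decays to a lepton and to the CP conjugate antilepton have rates proportional to $p\cdot k\pm m_AS\cdot k$ with the same coefficient. Here $p$ and $S$ are the momentum and spin vector of $A$. The decay of the scalar $B$ is isotropic.

Write the two lepton momenta as

$$k=\tfrac{\sigma}{2}(v+n),\quad k'=\tfrac{\sigma}{2}(v-n),\qquad \sigma=\sqrt s,\quad v^2=-n^2=1,\quad v\cdot n=0 .$$

If $k$ is emitted first, the mass shell conditions are $2p\cdot k=a$, $2p\cdot k'=b+s$ and $p^2=m_A^2$. If $k'$ is emitted first, $n$ changes sign. In the two cases $p$ lies on the circle

$$p=Ev\pm Pn+p_\perp,\qquad E=\frac{b+s+a}{2\sigma},\quad P=\frac{b+s-a}{2\sigma},\quad |p_\perp|^2=w\equiv ab\Big(\frac1s-\frac1{s_*}\Big). \tag{3}$$

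Let $\rho(p)$ be the density of $A$ on its mass shell. Up to a smooth positive factor, the lepton density for each ordering is the average $\Phi_\pm(v,n,s)$ of $\rho$ over this circle. It vanishes for $s>s_*$.

At the edge, the circles shrink to the points

$$p_\pm=Ev\pm Pn,\qquad P=\frac{m_B^4-m_A^2m_C^2}{2\sigma m_B^2}. \tag{4}$$

From now on $E$, $P$ and $\sigma$ denote their values at the edge, unless we differentiate with respect to $s$.

### 2.3 Signals and Backgrounds

A *sample* is obtained by weighting events with a real function $\varphi$ of everything except the lepton pair. Its density $\rho$ is linear in $\varphi$. We take it to be smooth and otherwise unknown.

For taus, we allow any observed density of the form

$$\Psi(k,k')=\sum_\pm\int_0^\infty\! d\eta\,d\eta'\;G_\pm(k,k';\eta,\eta')\,\Phi_\pm(e^{\eta}k,e^{\eta'}k')+\text{background}. \tag{5}$$

For electrons and muons, the integral is replaced by $G_\pm(k,k')\Phi_\pm(k,k')$. Our assumptions are the following.

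- The kernels $G_\pm$ are the same for all samples. They are smooth near $\eta=\eta'=0$ and positive there. They contain the efficiency and the tau energy loss. They need not factorize, and they may differ between the two orderings, as they do for polarized taus.
- The background is smooth across the edge. It may differ from sample to sample.
- Lepton directions are measured correctly. The recorded energy of a lepton is an unknown smooth function of the energy in (5) and of the direction, with positive derivative in the energy.

We need (5) only near an open piece $\mathcal E$ of the edge on which there is signal. We take $\mathcal E$ to be symmetric under $k\leftrightarrow k'$, and its lepton momenta to form a connected set. Cuts that remove other regions play no role.

The main idealization is the restriction $\eta,\eta'\ge0$. It says that the response has a sharp upper endpoint, so Gaussian resolution tails for the leptons are not covered.

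## 3 Distinguishing Spectra Without a Simulation

We call the samples *complete* at a point $x_0\in\mathcal E$ if a suitable weight can give $\rho$ any third order Taylor polynomial at $p_+$, while its third order Taylor polynomial at $p_-$ vanishes. Appendix A shows that this holds when some of the neutralinos come from squark decay. The jet serves only as a label there, and its energy scale is not used.

Our main result is the following.

**Theorem.** *Suppose that the data have the form (5), that $m_B^2\ne m_Am_C$, and that the samples are complete at one point of $\mathcal E$. Then every description of the same data in the form (5) has the same ratios $m_A:m_B:m_C$, whatever its production densities, kernels, backgrounds and calibration. If the calibration is known at one momentum occurring in $\mathcal E$, the masses themselves are the same.*

Appendix B shows that the shape of the observed edge fixes the calibration up to one constant. We can therefore use calibrated momenta in this section, and regard $s_*$ as known.

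Comparing samples is essential. For a single positive sample, the signal near the edge is a fixed power of $s_*-s$ times a smooth positive function. The ratio of two such signals can be absorbed in $G_\pm$. One sample is thus locally compatible with any masses that have the right $s_*$.

### 3.1 Parton Level Footprint

We first relate the slope of $\Phi_\pm$ at the edge to its variation along the edge. The relation is of the type familiar for averages over spheres and planes [15].

The edge is the five dimensional space of pairs $(v,n)$. Near $x_0$, choose smooth orthonormal vectors $e_1,e_2$ orthogonal to $v$ and $n$. Define four *transverse* vector fields on the edge by

$$K_i:\ \delta v=e_i,\ \delta n=0,\qquad\quad R_i:\ \delta v=0,\ \delta n=e_i ,$$

and set $\Delta_v=K_1^2+K_2^2$ and $\Delta_n=R_1^2+R_2^2$. None of these depends on the masses.

Extend $\rho$ smoothly off shell. Let $\partial_v,\partial_n,\partial_i$ be its derivatives along $v,n,e_i$, and let $\partial_\perp^2=\partial_1^2+\partial_2^2$. Then $K_i\rho(p_\pm)=E\partial_i\rho$ and $R_i\rho(p_\pm)=\pm P\partial_i\rho$.

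Differentiating the orthogonality relations gives $K_ie_j=\delta_{ij}v$ and $R_ie_j=-\delta_{ij}n$, up to multiples of $e_1$ and $e_2$. Hence

$$\Delta_v\,\rho(p_\pm)\simeq E^2\partial_\perp^2\rho+2E\partial_v\rho,\qquad \Delta_n\,\rho(p_\pm)\simeq P^2\partial_\perp^2\rho\mp2P\partial_n\rho . \tag{6}$$

Here $\simeq$ means equality up to multiples of $K_i\rho(p_\pm)$, with smooth coefficients that do not depend on $\rho$.

Just below the edge, the circle average is

$$\Phi_\pm=\rho(Ev\pm Pn)+\tfrac w4\,\partial_\perp^2\rho+O(w^2).$$

Let $\mathcal N=2s\,\partial_s$ at fixed $(v,n)$. By (3), we have $\mathcal NE=\sigma-E$, $\mathcal NP=\sigma-P$ and $\mathcal Nw=-2m_B^2$ at the edge. Therefore

$$\mathcal N\Phi_\pm=(\sigma-E)\,\partial_v\rho\pm(\sigma-P)\,\partial_n\rho-\tfrac12m_B^2\,\partial_\perp^2\rho . \tag{7}$$

Now

$$E(\sigma-E)-P(\sigma-P)=\sigma(E-P)-(E^2-P^2)=a-m_A^2=-m_B^2 .$$

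For $P\neq0$, equations (6) and (7) thus combine into one relation, valid for both orderings:

$$\mathcal N\Phi_\pm\simeq D_\kappa\,\rho(p_\pm),\qquad D_\kappa=(\kappa_+-\tfrac12)\Delta_v-(\kappa_--\tfrac12)\Delta_n, \tag{8}$$

where

$$\kappa_+=\frac{\sigma}{2E}=\frac{s_*}{b+s_*+a},\qquad \kappa_-=\frac{\sigma}{2P}=\frac{s_*}{b+s_*-a}. \tag{9}$$

These two numbers determine the mass ratios, since

$$\frac a{s_*}=\frac1{2\kappa_+}-\frac1{2\kappa_-},\qquad \frac b{s_*}=\frac1{2\kappa_+}+\frac1{2\kappa_-}-1,\qquad m_B^2=\frac{ab}{s_*}. \tag{10}$$

The replacement $m_B\to m_Am_C/m_B$ reverses the sign of $\kappa_-$.

### 3.2 Detector Level Footprint

We now show how much of (8) survives the detector. Put $\zeta=\ln(s_*/s)$. Near the edge,

$$\Psi=\text{smooth}+\Theta(\zeta)\,\zeta^\gamma\Big[J-\frac{\zeta}{2(\gamma+1)}J'+O(\zeta^2)\Big], \tag{11}$$

with $\gamma=0$ for electrons and muons and $\gamma=2$ for taus. The functions $J(v,n)$ and $J'(v,n)$ are fixed by the jumps of $\partial_\zeta^\gamma\Psi$ and $\partial_\zeta^{\gamma+1}\Psi$. They are therefore observable, and independent of the background. We claim that

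$$J=f_++f_-,\qquad f_\pm=g_\pm\,\rho(p_\pm),\qquad J'=\sum_\pm\big[g_\pm\,\mathcal N\Phi_\pm+g'_\pm\,\rho(p_\pm)\big], \tag{12}$$

where $g_\pm>0$ and $g'_\pm$ are smooth and independent of the sample.

For $\gamma=0$ this is Taylor's theorem. For taus, the true pair in (5) lies at distance $\zeta-\eta-\eta'$ from the edge. Its frame $(v,n)$ is boosted along $n$ with rapidity $(\eta-\eta')/2$. Only the triangle $\eta+\eta'\le\zeta$ contributes, and its area is $\zeta^2/2$. On this triangle $\eta-\eta'$ averages to zero, while $\zeta-\eta-\eta'$ averages to $\zeta/3$. The first order variation of $G_\pm$ contributes only a multiple of $\rho(p_\pm)$. Since $\partial_\zeta=-\mathcal N/2$, this gives (11) and (12).

The pieces $f_\pm$ cannot be observed separately, but their transverse derivatives are strongly constrained. Let $\mathcal M$ be the set of expressions

$$QJ+\psi f_+ ,$$

where $Q$ is a combination of $1,K_i,R_i$, and where $\psi$ and the coefficients of $Q$ are smooth and independent of the sample. Both $f_+$ and $f_-=J-f_+$ belong to $\mathcal M$.

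The fields $V_i^\pm=PK_i\mp ER_i$ leave $p_\pm$ fixed. It follows that

$$V_i^+f_+=(V_i^+\ln g_+)\,f_+,\qquad V_i^-f_+=V_i^-J-(V_i^-\ln g_-)(J-f_+). \tag{13}$$

For $P\ne0$, the $V_i^\pm$ span the same space as the $K_i$ and $R_i$. So *every first transverse derivative of $f_\pm$ belongs to $\mathcal M$.*

Now define the observable

$$Y_\kappa=J'-D_\kappa J . \tag{14}$$

Take $\kappa$ at its true value and substitute (12). By (8), the second derivatives of $\rho$ cancel. The remaining terms, including those in which $D_\kappa$ differentiates $g_\pm$, contain at most one transverse derivative of $f_\pm$. Therefore

$$Y_\kappa=QJ+\psi f_+ . \tag{15}$$

The unknown detector now appears only through $Q$, $\psi$ and the single unobserved function $f_+$.

### 3.3 Signature Space Measure

We next eliminate these unknowns. Let $\mathcal S_0$ be the space of weights for which $J$, and all of its first and second transverse derivatives, vanish at $x_0$. These are linear conditions on measured quantities.

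Apply $K_l$ to (15) and use (13) once more. For a weight in $\mathcal S_0$, every term containing $J$ vanishes at $x_0$. What remains is

$$K_lY_\kappa(x_0)=\psi_l\,f_+(x_0),\qquad l=1,2, \tag{16}$$

with numbers $\psi_l$ that are the same for all samples.

For two weights $\varphi_1,\varphi_2\in\mathcal S_0$ and a trial value $\kappa'$, define

$$\mathcal D(\kappa')=\det_{l,j}\Big(K_lY_{\kappa'}[\varphi_j](x_0)\Big). \tag{17}$$

This is a quadratic polynomial in $\kappa'_\pm$, and its coefficients are given by the data. At the true value, (16) shows that the matrix has rank at most one. Hence

$$\mathcal D(\kappa)=0\quad\text{for all }\varphi_1,\varphi_2\in\mathcal S_0 . \tag{18}$$

The derivation of (18) did not use completeness. It applies to every description of the data that has $P\ne0$.

### 3.4 Determining the Masses

We now show that (18) fails at every other value. Put $\delta_\pm=\kappa_\pm-\kappa'_\pm$, so that

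$$Y_{\kappa'}=Y_\kappa+(\delta_+\Delta_v-\delta_-\Delta_n)J . \tag{19}$$

Expand $p=p_vv+p_nn+q_1e_1+q_2e_2$ in the fixed frame at $x_0$. By completeness, there are samples whose densities vanish to third order at $p_-$ and agree to third order at $p_+$ with

$$\rho^{(j)}=q_j\,(q_1^2+q_2^2)\qquad\text{or}\qquad\tilde\rho^{(j)}=q_j\,(p_n-P),\qquad j=1,2 . \tag{20}$$

Transverse fields move $p_+$ only along $e_1$ and $e_2$. Thus $p_n-P$ vanishes at $x_0$ together with its first transverse derivatives, and all four samples lie in $\mathcal S_0$. They also have $f_+(x_0)=0$, so that $K_lY_\kappa(x_0)=0$ by (16).

In the second term of (19), all three derivatives must act on $\rho(p_+)$ and none on $g_+$. By (6),

$$(\delta_+\Delta_v-\delta_-\Delta_n)\rho(p_+)\simeq(\delta_+E^2-\delta_-P^2)\,\partial_\perp^2\rho+2\delta_+E\,\partial_v\rho+2\delta_-P\,\partial_n\rho .$$

Apply $K_l$ at $x_0$, where $K_lq_j=E\delta_{lj}$. For $\rho^{(j)}$ only the first term contributes, through $\partial_\perp^2\rho^{(j)}=8q_j$. For $\tilde\rho^{(j)}$ only the last term contributes, through $\partial_n\tilde\rho^{(j)}=q_j$. Both matrices in (17) are multiples of the identity, and their determinants are

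$$\mathcal D=\big[8g_+E\,(\delta_+E^2-\delta_-P^2)\big]^2,\qquad \tilde{\mathcal D}=\big[2g_+EP\,\delta_-\big]^2 . \tag{21}$$

Since $g_+$, $E$ and $P$ are nonzero, both vanish only when $\delta_+=\delta_-=0$.

Any competing description with nonzero $P$ must satisfy (18). It therefore has the same $\kappa_\pm$, and by (10) the same mass ratios.

It remains to exclude a competing description with $P=0$. There $p_+=p_-$ is independent of $n$, so $R_iJ=[R_i\ln(g_++g_-)]\,J$ for all samples. This makes $K_l\Delta_nJ(x_0)$ vanish on $\mathcal S_0$. However, for $\rho^{(l)}$ its true value is $8g_+EP^2\ne0$. Together with Appendix B, this proves the theorem.

## 4 Determination of F-theory Parameters

In this section we convert masses into parameters. We work at leading order, with one-loop running and tree level masses. We take the gaugino limit, in which the two lightest neutralinos have masses $M_1$ and $M_2$. The method is that of the standard mass sum rules [16, 17], and we claim no novelty for it.

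The theorem gives $m_{\tilde\tau_1}$ from the ditau edge. It gives the right-handed selectron mass $m_E$ from the dielectron edge, whenever that chain is open. Once the masses are known, so are the momenta $p_\pm$. A jet $j$ from squark decay then gives the left-handed squark mass $m_Q$ through $(p+j)^2$. This last step does require the jet energy scale.

Let $b_a=(33/5,1,-3)$ and $\xi(\mu)=\alpha_G\ln(M_G/\mu)/2\pi$. In both F-theory GUTs and mSUGRA, the gaugino masses are $M_a(\mu)=m/(1+b_a\xi(\mu))$ for a constant $m$. In F-theory, $m=N_5\Lambda\alpha_G/4\pi$.

The hypercharge trace of the scalar masses vanishes in both classes. Integrating the first generation equations then gives

$$m_i^2=\delta+\sum_a\frac{2C_a(i)}{b_a}\big(r_am^2-M_a^2\big), \tag{22}$$

where $C_a(i)$ are the quadratic Casimirs. For mSUGRA, $\delta=m_0^2$ and $r_a=1$. For F-theory, with $\xi\equiv\xi(M_{\rm mess})$,

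$$\delta=-\Delta_{PQ}^2,\qquad r_a=\frac{1+b_a/N_5}{(1+b_a\xi)^2}.$$

For numerical values we take $\alpha_G=1/25$ and $M_G=2\times10^{16}$ GeV. Then $\xi(10^{12}\,\text{GeV})=0.063$ and $\xi(1\,\text{TeV})=0.195$.

For $N_5\ge2$, equation (22) gives $m_E^2\le0.36\,m^2$, while $M_2^2=0.70\,m^2$. The selectron chain is therefore open in the multiple messenger models left unresolved in [2], although its branching fraction is small.

### 4.1 F-theory Versus mSUGRA

The constant $\delta$ cancels in the combination

$$W\equiv\frac{m_Q^2-m_E^2-\frac{35}{198}M_1^2+\frac32M_2^2-\frac89M_3^2}{m^2}=-\frac{35}{198}r_1+\frac32r_2-\frac89r_3 . \tag{23}$$

Every mSUGRA model has $W=43/99\approx0.43$, whatever the values of $m_0$, $A$ and $\tan\beta$.

In F-theory, $W=W_0+W_1/N_5$ with

$$W_1=-\frac{7}{6(1+33\xi/5)^2}+\frac{3}{2(1+\xi)^2}+\frac{8}{3(1-3\xi)^2}>0 .$$

For $N_5\le3$, the smallest value thus occurs at $N_5=3$, where $r_3=0$. For $0\le\xi\le1/5$,

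$$W\ge\frac{2}{(1+\xi)^2}-\frac{56}{99(1+33\xi/5)^2}\ge\frac{142}{99(1+\xi)^2}>0.99 . \tag{24}$$

The two classes are therefore separated for all $\Delta_{PQ}$, and for all messenger scales between 1 TeV and $M_G$.

### 4.2 Determining $N_5$ and $\Lambda$

As in [2], we now fix $M_{\rm mess}=10^{12}$ GeV. Then $W_0=-0.11$ and $W_1=4.80$, which gives

| Model | $N_5=1$ | $N_5=2$ | $N_5=3$ | mSUGRA |
|---|---|---|---|---|
| $W$ | 4.69 | 2.29 | 1.49 | 0.43 |

For $m=500$ GeV, the last two gaps correspond to about 80 GeV and 110 GeV in the squark mass. The parameters follow from $N_5=W_1/(W-W_0)$ and $\Lambda=4\pi m/(N_5\alpha_G)$.

### 4.3 Determining $\Delta_{PQ}$

With $N_5$ known, the selectron mass gives

$$\Delta_{PQ}^2=\tfrac2{11}\big(r_1m^2-M_1^2\big)-m_E^2 . \tag{25}$$

The ratio $\Delta_{PQ}/M_2$ is then fixed by the dielectron edge, with no energy calibration at all.

The ditau edge gives a second determination. The charges in (1) sum to zero in each Yukawa coupling, so the shift is preserved by one-loop running. At fixed Higgsino mass and $\tan\beta$, the stau mass matrix moves by $-\Delta_{PQ}^2$ times the identity. Hence

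$$\Delta_{PQ}^2=\hat m_{\tilde\tau_1}^2-m_{\tilde\tau_1}^2 ,$$

which is the approximation used in Appendix E of [2]. The two solutions found there have opposite signs of $\kappa_-$, and the theorem selects one of them. At the excluded point $m_B^2=m_Am_C$, the two solutions coincide.

## 5 Conclusions

We have shown that the edge of a neutralino cascade, compared across subsamples, determines its three masses up to a common scale. The production, the smooth background, the efficiency, the tau response and the energy calibration all drop out. For F-theory GUTs this removes the ditau ambiguity. Together with one squark mass, it also separates the multiple messenger models from each other and from mSUGRA at leading order.

The determinant (17) involves third derivatives along the edge, and it will probably need far more events than the counting signatures of [2]. We have run no simulation and have not bounded its statistical error, so the quoted resolutions of [2] are not improved. Finite widths and resolution tails blur the endpoint and lie outside the theorem. It would be interesting to find the best statistical rate for an unknown detector, and to learn how much smearing of the endpoint can be tolerated.

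## Appendix A: Samples From Squark Decays

In this Appendix we show that the decay $\tilde q\to jA$ supplies complete samples.

This decay contributes a term

$$r(p,j)\,\delta(2p\cdot j-a_q),\qquad a_q=m_{\tilde q}^2-m_A^2,$$

to the joint density $\rho(p,j)$. Here $r$ is proportional to the density of squarks at momentum $p+j$.

Since $p_+\ne p_-$, the surfaces $2p_\pm\cdot j=a_q$ are distinct. Choose an accepted jet momentum $j_0$ on the first surface but not on the second. We assume that $r$ is smooth and positive at $(p_+,j_0)$, and that all other contributions are smooth near $(p_\pm,j_0)$. Nothing else about production is needed.

Use weights $\varphi(j)$. Suppose that differential operators $L_\pm$ on the mass shell, of order at most three, satisfy

$$L_+\rho(p_+)+L_-\rho(p_-)=0$$

for every weight. Then $L_+\rho(p_+,j)+L_-\rho(p_-,j)$ vanishes as a distribution in $j$.

If $L_+$ is nonzero at $p_+$, let $d$ be its order and $\lambda$ its principal symbol. The most singular term near $j_0$ is proportional to

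$$r\,\lambda(\vec\jmath\,)\,\delta^{(d)}(2p_+\cdot j-a_q),$$

where $\vec\jmath$ is the jet momentum in the rest frame of $p_+$. On the support of the delta function, $\vec\jmath$ covers an open piece of a sphere. A homogeneous polynomial that vanishes there is zero, which is a contradiction. Hence $L_+=0$.

So no linear relation involves the Taylor coefficients at $p_+$. By linear algebra, they can be prescribed freely while those at $p_-$ are set to zero. This is completeness.

The argument is unchanged if the jet is recorded through any response that maps no nonzero distribution to zero. Its energy scale and resolution need not be known.

## Appendix B: Energy Calibration

In this Appendix we show that the edge fixes the calibration up to a constant.

Two calibrations are related by $k\to e^{h(k)}k$, with $h$ a smooth function of one lepton momentum. In both descriptions, the observed singular surface must be a surface of constant $s$. Therefore

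$$h(k)+h(k')=\text{const}\qquad\text{on }\mathcal E .$$

Fix $k$. Then $h$ is constant as $k'$ moves on the surface $2k\cdot k'=s_*$. Its differential on the light cone at $k'$ is thus proportional to $k$, modulo $k'$.

Since $\mathcal E$ is open, the same $k'$ is paired with two different momenta $k_1$ and $k_2$. These are not proportional modulo $k'$. Indeed, suppose that $k_1=\alpha k_2+\beta k'$. Contracting with $k'$ gives $\alpha=1$, and $k_1^2=0$ then gives $\beta=0$.

It follows that $dh=0$ at $k'$. The lepton momenta in $\mathcal E$ form a connected set, so $h$ is constant on it. A constant $h$ rescales all three masses together and leaves $(v,n)$, $\zeta$ and $\kappa_\pm$ unchanged. One calibrated momentum sets $h=0$.
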